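\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Gs}{G^{\sharp}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Realisable classes of wild abelian extensions]
{Realisable classes of wild abelian extensions \\ and an integral Grunwald--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

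\begin{document}

\begin{abstract}
Let $K$ be a number field and let $G$ be a finite abelian group. McCulloh
determined the $\OK[G]$-modules that occur as rings of integers of tame
$G$-extensions of $K$. We solve the same problem with no restriction on
ramification. Once the wild ramification is fixed, the modules that occur
form a single orbit under McCulloh's group, and this orbit can be read off
from local data. We also determine the modules that occur when finitely many
completions are prescribed. If the exponent of $G$ is cube-free, every tame
Grunwald problem has a solution with a normal integral basis. For every other
$G$, including those of odd order, we give a number field and an unramified
Grunwald problem which has tame solutions, but none with a normal integral
basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Omega_K$, and let $G$
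be a nontrivial finite abelian group. By a \emph{$G$-extension} we mean a
Galois extension of fields $L/K$ with a chosen isomorphism
$\mathrm{Gal}(L/K)\cong G$, or equivalently a continuous surjection
$h:\Omega_K\to G$. The problem of realisable classes asks which
$\OK[G]$-modules are isomorphic to the ring of integers $\OL$ of a
$G$-extension.

If $L/K$ is tame (that is, at most tamely ramified), then $\OL$ is locally
free over $\OK[G]$, and it is determined by its class in the locally free
class group $\Cl(\OK[G])$. McCulloh \cite{Mc87} proved that these classes form
a subgroup $R=R(\OK[G])$, and described $R$ by means of a Stickelberger map.
His method has since been carried over to tame non-abelian extensions; see
\cite{AM} and the references there.

Much less is known in the wild case, where $\OL$ need not be locally free even
over its associated order
$\cA_{L/K}=\{x\in K[G]:x\OL\subseteq\OL\}$. For $K=\Q$ the problem is settled
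by the theorem of Leopoldt \cite{Leo} that $\OL\cong\cA_{L/\Q}$. No other base
field has this property, even for tame extensions \cite{GRRS}. Over a general
base, Miyata \cite{Miy} treated wild extensions of prime degree. There are also
analogues of McCulloh's theorem for Hopf orders, due to Byott \cite{By}, and
for the square root of the inverse different, due to Tsang \cite{Ts}. As far as
we know, no description has been given for general $G$ and arbitrary
ramification. We give one here.

For a place $v$ of $K$, write $\Omega_v$ for the absolute Galois group of $K_v$
and $h_v$ for the restriction of $h$ to $\Omega_v$.

\begin{definition}
Two homomorphisms $h,h':\Omega_K\to G$ have the \emph{same wild ramification}
if they are wildly ramified at the same primes and agree on the inertia groups
of these primes. They have the \emph{same completions} at a finite set of
places $S$ if $h_v=h'_v$ for all $v\in S$. We write $R_S\subseteq R$ for the set
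of classes of those tame $G$-extensions in which every place of $S$ splits
completely.
\end{definition}

Thus $R_\emptyset=R$. For given $K$ and $G$ there are only finitely many
possibilities for the wild ramification.

\begin{theorem}\label{orbit}
Let $L_0/K$ be any $G$-extension and let $S$ be a finite, possibly empty, set
of places of $K$. Then $R_S$ is a subgroup of $\Cl(\OK[G])$. As $L$ runs over
the $G$-extensions with the same wild ramification as $L_0$ and the same
completions at $S$, the modules $\OL$ run, up to isomorphism, exactly over
\[
 P\otimes_{\OK[G]}\cO_{L_0},\qquad (P)\in R_S .
\]
Each of these modules occurs for infinitely many $L$.
\end{theorem}

The orbit can be located without knowing a global extension $L_0$.
Theorem~\ref{criterion} below gives a necessary and sufficient condition, in
terms of local resolvends, for a given lattice to be the ring of integers of a
$G$-extension with given completions.

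Recall that $K$ is called Hilbert--Speiser of type $G$ if $R$ is trivial.
Taking $S=\emptyset$ gives the following characterisation.

\begin{corollary}
The field $K$ is Hilbert--Speiser of type $G$ if and only if, for all
$G$-extensions $L/K$, the $\OK[G]$-module $\OL$ is determined up to isomorphism
by the wild ramification of $L/K$.
\end{corollary}

For the smallest groups the orbit has a particularly simple description.

\begin{corollary}\label{small}
Suppose that $|G|\le4$. An $\OK[G]$-lattice $X$ which is locally isomorphic to
$\cO_{L_0}$ occurs in Theorem~\ref{orbit} if and only if $X^G$ is free over
$\OK$.
\end{corollary}

\begin{remark}
Let $G$ have odd prime order and suppose that $\cO_{L_0}$ is locally free over
$\cA=\cA_{L_0/K}$. By Miyata's work, in the form given in \cite[\S3]{BCGJ},
the class of $\mathrm{Tr}_{L_0/K}(\cO_{L_0})^{-1}\cO_{L_0}$ lies in the image
of $R$ in $\Cl(\cA)$. In this case the $R$-orbit of $\cO_{L_0}$ is therefore
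that of $\mathrm{Tr}_{L_0/K}(\cO_{L_0})\cA$.
\end{remark}

It remains to compare $R_S$ with $R$. McCulloh showed that every class in $R$
is realised by extensions which are \emph{unramified} at any given finite set
of primes. Asking for complete splitting leads to an integral version of the
Grunwald--Wang theorem, and here the answer depends on the exponent $\exp(G)$.

\begin{theorem}\label{GW}
Suppose that no place in the finite set $S$ lies above a prime $p$ with
$p^3\mid\exp(G)$. Then $R_S=R$. Moreover, any family of tame homomorphisms
$\Omega_v\to G$, $v\in S$, is induced by infinitely many $G$-extensions of $K$
which have a normal integral basis.
\end{theorem}

Homomorphisms at archimedean places count as tame. In the classical
Grunwald--Wang theorem, exceptions can occur only when $8\mid\exp(G)$. In the
integral version every prime cube gives exceptions.

\begin{theorem}\label{failure}
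Suppose that $p^3\mid\exp(G)$ for some prime $p$. Then there are a number field
$K$, a finite set of places $S$, and unramified homomorphisms $\Omega_v\to G$
for $v\in S$, which are induced by infinitely many tame $G$-extensions of $K$,
but by no $G$-extension with a normal integral basis.
\end{theorem}

In the situation of Theorem~\ref{failure}, Theorem~\ref{orbit} shows that some
coset of $R_S$ in $R$ misses the trivial class. We thus obtain a
classification.

\begin{corollary}
We have $R_S=R$ for all number fields $K$ and all finite sets $S$ if and only
if $\exp(G)$ is cube-free.
\end{corollary}

The formalism of \S\ref{sec:res} is McCulloh's, and the approximation argument
in \S\ref{sec:main} adapts that of \cite[\S6]{Mc87} to lattices which are not
locally free. The main new point is the study of unramified resolvends at the
primes dividing $|G|$. We show in \S\ref{sec:unr} that they can be chosen in
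the image of the Stickelberger map for cyclic groups of order $p$ or $p^2$,
and in \S\ref{sec:counter} that this can fail for order $p^3$.

\section{Resolvends and the Stickelberger Map}\label{sec:res}

Fix an algebraic closure $K^c\subset\mathbb{C}$ and embeddings
$K^c\to K_v^c$, and put $\zeta_m=e^{2\pi i/m}$. For finite $v$, let $\cO_v$ be
the valuation ring of $K_v$, let $q=q_v$ be the order of its residue field,
and let $\varphi\in\Omega_v$ be a Frobenius element. Let $F$ denote $K$ or one
of its completions. Unless $F$ is an archimedean completion, $\cO^c$ denotes
the ring of integers of $F^c$. The group $\Omega_F$ acts on $F^c[G]$ through
the coefficients.

Let $h:\Omega_F\to G$ be a continuous homomorphism, not necessarily
surjective. A \emph{resolvend of type $h$} is an element
$x\in F^c[G]^\times$ such that $\omega x=x\,h(\omega)$ for all
$\omega\in\Omega_F$. Resolvends of type $h$ exist by the normal basis theorem,
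and they form a coset of $F[G]^\times$. Put
\[
 \cO_h=\{x\in\cO^c[G] : \omega x=x\,h(\omega)\text{ for all }\omega\in\Omega_F\}.
\]
The map $a\mapsto\sum_{s\in G}s(a)s^{-1}$ identifies the ring of integers of
the Galois algebra defined by $h$ with $\cO_h$. In particular
$\cO_h\cong\OL$ if $h$ defines the $G$-extension $L/K$, and the completion of
$\cO_h$ at $v$ is $\cO_{h_v}$. If $x$ is a resolvend of type $h$, then $\cO_h$
is a full lattice in $xF[G]$.

Let $\Gh$ be the character group of $G$. For $x\in F^c[G]^\times$ and
$\alpha=\sum n_\chi\chi\in\Z[\Gh]$, put
$x(\alpha)=\prod\chi(x)^{n_\chi}$ and $\det\alpha=\prod\chi^{n_\chi}\in\Gh$.
This identifies $F^c[G]^\times$ with $\Hom(\Z[\Gh],F^{c\times})$, compatibly
with the Galois action. Let $A=\ker(\det)$. Every homomorphism
$A\to F^{c\times}$ extends to $\Z[\Gh]$, and $x$ is trivial on $A$ precisely
when $x\in G$. Hence
\[
 H(F):=\Hom_{\Omega_F}(A,F^{c\times})
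\]
is the group of resolvends of all types, modulo $G$. Since multiplication by
$G$ changes neither types nor lattices, we use the same letter for a resolvend
and its class. Subgroups of $F[G]^\times$ are likewise identified with their
images in $H(F)$.

Let $\Gs=G\setminus\{1\}$. If $\omega\in\Omega_F$ raises the $|G|$th roots of
unity to the power $c$, let it act on $\Gs$ by $s\mapsto s^{1/c}$. Define
$\langle\chi,s\rangle\in[0,1)$ by
$\chi(s)=e^{2\pi i\langle\chi,s\rangle}$. The \emph{Stickelberger map}
\[
 \Theta:\Z[\Gh]\longrightarrow\Q[\Gs],\qquad
 \Theta(\chi)=\sum_{s\in\Gs}\langle\chi,s\rangle s,
\]
is $\Omega_F$-equivariant. We often regard elements of $\Q[\Gs]$ as functions
on $\Gs$. As $e^{2\pi i\,\Theta(\alpha)(s)}=(\det\alpha)(s)$, we have
\begin{equation}\label{integral}
 \Theta(\alpha)\in\Z[\Gs]\iff\alpha\in A .
\end{equation}
So $y\mapsto y\circ\Theta$ defines a homomorphism
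\[
 \vartheta:Y(F):=\Hom_{\Omega_F}(\Z[\Gs],F^{c\times})\longrightarrow H(F).
\]
Here $Y(F)=\prod_sF(\zeta_{|s|})^\times$, where $s$ runs over representatives
of the $\Omega_F$-orbits in $\Gs$ and $|s|$ is the order of $s$.

Now let $v$ be finite. A resolvend over $K_v$ is a \emph{unit resolvend} if it
lies in $\cO^c[G]^\times$. Let $U_v\subset H(K_v)$ be the group of unit
resolvends, and let $Y(\cO_v)\subset Y(K_v)$ be the group of unit-valued
homomorphisms. If $v\nmid|G|$, then $x\in\cO^c[G]^\times$ as soon as all the
$\chi(x)$ are units, so that
\begin{equation}\label{goodunits}
 \vartheta(Y(\cO_v))\subseteq U_v\qquad(v\nmid|G|).
\end{equation}

The next two lemmas are essentially contained in \cite{Mc87}. We include the
short proofs.

\begin{lemma}\label{unramified}
A homomorphism $\eta:\Omega_v\to G$ is unramified if and only if there is a
unit resolvend $x$ of type $\eta$. In that case $x\cO_h=\cO_{\eta h}$ for
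every $h:\Omega_v\to G$.
\end{lemma}

\begin{proof}
An unramified extension has a normal integral basis. The resolvend of a
generator is a unit because the discriminant is a unit. Conversely, inertia
acts trivially on the reduction of $x$ modulo the maximal ideal of $\cO^c$. If
this reduction is invertible, $\eta$ must be trivial on inertia. The last
assertion holds because $x\cO^c[G]=\cO^c[G]$.
\end{proof}

Fix a uniformiser $\pi$ of $K_v$. If $s\in\Gs$ has order dividing $q-1$, it is
fixed by $\Omega_v$. Let $f_{v,s}\in Y(K_v)$ take the value $\pi$ at $s$ and
the value $1$ on the rest of $\Gs$. Put $f_{v,1}=1$.

\begin{lemma}\label{tame}
If $s^{q-1}=1$ and $x\in\vartheta(f_{v,s})U_v$, then the type $h$ of $x$ is
tame, it maps inertia onto $\langle s\rangle$, and $\cO_h=x\cO_v[G]$. Every
tame $h:\Omega_v\to G$ arises in this way.
\end{lemma}

\begin{proof}
Let $m=|s|$ and $\varpi^m=\pi$. Let $e_j\in\cO_v[\langle s\rangle]$ be the
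primitive idempotent on which $s$ acts as $\zeta_m^j$. Then
$x_s=\sum_{j=0}^{m-1}\varpi^je_j$ represents $\vartheta(f_{v,s})$. Its type
$h_s$ is given by $h_s(\omega)=s^c$ when $\omega\varpi=\zeta_m^c\varpi$. For
$0\le j<m$ we have
\[
 e_j\cO_{h_s}=\varpi^je_jK_v[G]\cap\cO^c[G]=\varpi^je_j\cO_v[G],
\]
so $\cO_{h_s}=x_s\cO_v[G]$. On inertia, any tame $h$ factors through the
Galois group of $K_v(\pi^{1/(q-1)})/K_v$, and so agrees with some $h_s$. Both
assertions now follow from Lemma~\ref{unramified}.
\end{proof}

There is an archimedean analogue. If $v$ is real and $s$ has order $2$, let $y$
be $-1$ at $s$ and $1$ elsewhere. The type of $\vartheta(y)$ sends complex
conjugation to $s$. Hence
\begin{equation}\label{arch}
 H(K_v)=\vartheta(Y(K_v))\,K_v[G]^\times\qquad(v\mid\infty).
\end{equation}

\section{Unramified Resolvends for Cube-Free Exponent}\label{sec:unr}

\begin{proposition}\label{cubefree}
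Let $v$ be a finite place above $p$. If $p^3\nmid\exp(G)$, then
$U_v\subseteq\vartheta(Y(\cO_v))\,\cO_v[G]^\times$.
\end{proposition}

\begin{proof}
For $g\in G$, let $\eta_g$ be the unramified homomorphism with
$\eta_g(\varphi)=g$. Two unit resolvends of the same type differ by an element
of $\cO_v[G]^\times$. So it suffices to find, for each $g$, some
$y\in Y(\cO_v)$ such that $\vartheta(y)$ is a unit resolvend of type $\eta_g$.
The elements $g$ for which this is possible form a subgroup. A solution for
the group $\langle g\rangle$ gives one for $G$, on extending $y$ by $1$. We may
therefore assume that $G=\langle g\rangle$ has prime power order.

\emph{Case 1: $p\nmid|G|$.} Let $M=\Z[\Gs]+\Theta(\Z[\Gh])$, a lattice in
$\Q[\Gs]$. Let $\mu$ be the group of roots of unity of order prime to $p$.
Inertia acts trivially on $M$ and on $\mu$. By \eqref{integral} there is a
homomorphism $\gamma:M/\Z[\Gs]\to\mu$ with $\gamma(\Theta\chi)=\chi(g)$.
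Frobenius acts on $\Hom(M,\mu)$ by composition with $q\varphi^{-1}$. The
endomorphism $q\varphi^{-1}-1$ of $M$ is injective, and $\mu$ is divisible.
Hence there is $\tilde y\in\Hom(M,\mu)$ with $\varphi\tilde y=\tilde y\gamma$.
Its restriction $y$ to $\Z[\Gs]$ lies in $Y(\cO_v)$. The element
$x=\tilde y\circ\Theta$ represents $\vartheta(y)$ and satisfies
$\varphi x=xg$. It is a unit by \eqref{goodunits}.

In the remaining cases $|G|=p$ or $p^2$. Choose a unit resolvend $x$ of type
$\eta_g$. Its augmentation lies in $\cO_v^\times$, and we scale $x$ so that the
augmentation is $1$. Let $\chi$ be the character with $\chi(g)=\zeta_{|G|}$.

\emph{Case 2: $p=2$.} The map $\Theta:A\to\Z[\Gs]$ is surjective. For $|G|=2$
this is clear. For $|G|=4$, the images of $2\chi^2$, $\chi+\chi^3$ and
$2\chi-\chi^2$ take the values
\[
 (1,0,1),\qquad(1,1,1),\qquad(0,1,1)
\]
at $(g,g^2,g^3)$, and these vectors span $\Z^3$. Comparing ranks, we see that
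the kernel is generated by the trivial character, at which $x$ takes the
value $1$. So $x|_A=y\circ\Theta$ for a unique $y$, and this $y$ is equivariant
and unit-valued.

\emph{Case 3: $p$ is odd.} The coefficients of $x$ lie in the valuation ring
$\cO'$ of a finite extension of $K_v$. The units of augmentation $1$ in
$\cO'[G]$ form a pro-$p$ group. So we may raise $x$ to exponents in $\Z_p$,
and evaluate it on $\Z_p[\Gh]$.

Let $\delta\in\Z_p^\times$ act on characters by $[\delta]\psi=\psi^\delta$, on
functions by $([\delta]f)(s)=f(s^\delta)$, and on $\cO'[G]$ by
$s\mapsto s^\delta$. These actions commute with $\Omega_v$, and the first two
are compatible with $\Theta$. Consider the idempotent
\[
 e=\frac1{p-1}\sum_{\delta^{p-1}=1}\delta^{-1}[\delta].
\]
The unit resolvend $[\delta]x$ has type $\eta_g^\delta$. Hence
\[
 x\circ e=\prod_{\delta^{p-1}=1}([\delta]x)^{\delta^{-1}/(p-1)}
\]
is again a unit resolvend of type $\eta_g$. We claim that
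\begin{equation}\label{iso}
 \Theta:e(A\otimes\Z_p)\longrightarrow e\,\Z_p[\Gs]
\end{equation}
is an isomorphism. Granting this, $y=x\circ\Theta^{-1}\circ e$ defines an
element of $Y(\cO_v)$ with $\vartheta(y)=x\circ e$, as required.

Both sides of \eqref{iso} are free of rank $(|G|-1)/(p-1)$, so it is enough to
prove surjectivity. If $|G|=p$, then $\Theta(p\chi)(g^a)\equiv a\pmod p$. So
$e\Theta(p\chi)$ takes a unit value at $g$, and it generates the right-hand
side.

Let $|G|=p^2$. We use the identity for fractional parts
\begin{equation}\label{distribution}
 \sum_{j=0}^{p-1}\Bigl\{r+\frac jp\Bigr\}=\{pr\}+\frac{p-1}2 .
\end{equation}
The element $\beta_1=\sum_{j=0}^{p-1}\chi^{1+jp}-\chi^p$ lies in $A$. By
\eqref{distribution}, $\Theta(\beta_1)$ is constant on the generators of $G$,
while $\Theta(\beta_1)(g^{pa})=p\{a/p\}\equiv a\pmod p$. Thus
$e\Theta(\beta_1)$ vanishes on the generators and takes a unit value at $g^p$.
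It therefore generates the submodule of $e\Z_p[\Gs]$ consisting of the
functions supported on $G^p$.

The quotient by this submodule is free of rank one over the local ring
$\Z_p[\Gamma]$, where $\Gamma=\langle1+p\rangle\subset(\Z/p^2\Z)^\times$. A
function generates it if the sum of its values at the $g^a$ with
$a\equiv1\pmod p$ is a unit. Take $\beta_2=(1+p)\chi-\chi^{1+p}\in A$. For $b$
prime to $p$, \eqref{distribution} gives
\[
 \sum_{\substack{a\bmod p^2\\ a\equiv b\ (p)}}\Theta(\beta_2)(g^a)
 =p\Bigl(\Bigl\{\frac bp\Bigr\}+\frac{p-1}2\Bigr)\equiv b\pmod p .
\]
So $e\Theta(\beta_2)$ generates the quotient. The image of \eqref{iso} is
stable under $\Gamma$, and the claim follows.
\end{proof}

\section{A Local Criterion and the Proofs of Theorems \ref{orbit} and
\ref{GW}}\label{sec:main}

Let $J(H)$ be the restricted product of the groups $H(K_v)$, over all places,
with respect to the $U_v$. Let $J(Y)$ be the restricted product of the $Y(K_v)$
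with respect to the $Y(\cO_v)$. It is the product of the idele groups of the
fields $K(\zeta_{|s|})$, one for each $\Omega_K$-orbit in $\Gs$. In view of
\eqref{goodunits} we may define
\[
 B=H(K)\,\vartheta(J(Y))\subseteq J(H).
\]
The idele group $J(K[G])$ also maps to $J(H)$. For an $\OK$-order $\cA$ in
$K[G]$ containing $\OK[G]$, put $\cU(\cA)=\prod_v\cA_v^\times$, where
$\cA_v=K_v[G]$ for archimedean $v$.

Let $\Sigma$ be a finite set of places containing the archimedean places and
those dividing $|G|$. Suppose we are given homomorphisms
$\tau_v:\Omega_v\to G$ for $v\in\Sigma$, with any ramification. We say that
$h:\Omega_K\to G$ is a \emph{solution} of $\tau=(\tau_v)$ if $h_v=\tau_v$ for
all $v\in\Sigma$. A solution is automatically tame outside $\Sigma$.

Let $X$ be a full $\OK[G]$-lattice in $K[G]$, and let
$\cA=\{a\in K[G]:aX\subseteq X\}$. If $X$ is to be isomorphic to $\cO_h$ for a
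solution $h$, we must have $X_v\cong\cO_{\tau_v}$ for finite $v\in\Sigma$, and
$X_v\cong\cO_v[G]$ for $v\notin\Sigma$. Assume these local conditions. We can
then choose
\begin{itemize}
\item for $v\in\Sigma$, a resolvend $x_v$ of type $\tau_v$, with
$x_vX_v=\cO_{\tau_v}$ if $v$ is finite;
\item for $v\notin\Sigma$, an element $x_v\in K_v[G]^\times$ with
$x_vX_v=\cO_v[G]$.
\end{itemize}
The idele $x(X,\tau)=(x_v)\in J(H)$ is well defined modulo $\cU(\cA)$.

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a solution $h$ of $\tau$ with $\cO_h\cong X$.
\item[(b)] There are infinitely many surjective solutions $h$ of $\tau$ with
$\cO_h\cong X$.
\item[(c)] $x(X,\tau)\in B\,\cU(\cA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). Then $\cO_h=bX$ for a global resolvend $b$
of type $h$. For $v\in\Sigma$ we have $bx_v^{-1}\in\cA_v^\times$. For
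$v\notin\Sigma$, the resolvend $bx_v^{-1}$ generates $\cO_{h_v}$ over
$\cO_v[G]$. By Lemma~\ref{tame} and Proposition~\ref{cubefree},
\[
 bx_v^{-1}\in\vartheta\bigl(f_{v,s_v}Y(\cO_v)\bigr)\,\cO_v[G]^\times
\]
for some $s_v$, and $s_v=1$ wherever $h$ is unramified. This proves (c).

Assume (c), and write $x(X,\tau)=b\,\vartheta(y)u$ with $b\in H(K)$,
$y\in J(Y)$ and $u\in\cU(\cA)$. For each $v\in\Sigma$ there is an open subgroup
$N_v\subseteq Y(K_v)$ with $\vartheta(N_v)\subseteq\cA_v^\times$. Indeed, if
$n=|G|$, then $\vartheta(z^n)$ is represented by
$z\circ(n\Theta)\in K_v[G]^\times$. This tends to $1$ with $z$, and the $n$th
power map on $Y(K_v)$ is open.

Every ray class of a number field contains infinitely many primes of degree
one. Applying this to each field $K(\zeta_{|s|})$, we obtain $y_0\in Y(K)$ such
that the idele $z=y_0y^{-1}$ has the following properties.
\begin{itemize}
\item $z_v\in N_v$ for all $v\in\Sigma$.
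\item For each orbit representative $s$, the component of $z$ in the idele
group of $K(\zeta_{|s|})$ is a unit away from $\Sigma$, except at one prime,
where it has valuation $1$. This prime lies above a prime $v(s)\notin\Sigma$
which splits completely in $K(\zeta_{|s|})$.
\item The primes $v(s)$ are distinct, and avoid any finite set given in
advance.
\end{itemize}
Thus $z_v\in f_{v,s'}Y(\cO_v)$ for $v=v(s)$, with $s'$ in the orbit of $s$, and
$z_v\in Y(\cO_v)$ for all other $v\notin\Sigma$.

Let $h$ be the type of the global resolvend
\[
 b'=b\,\vartheta(y_0)=x(X,\tau)\,\vartheta(z)\,u^{-1}.
\]
For $v\in\Sigma$ we have $b'\in x_v\cA_v^\times$. So $h_v=\tau_v$, and
$b'X_v=\cO_{h_v}$ if $v$ is finite. For $v\notin\Sigma$, the resolvend
$\vartheta(z_v)$ has type $h_v$, and
$b'X_v=\vartheta(z_v)\cO_v[G]=\cO_{h_v}$ by \eqref{goodunits} and
Lemma~\ref{tame}. Hence $b'X=\cO_h$.

By the same lemma, $h$ maps the inertia group at $v(s)$ onto
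$\langle s\rangle$. So $h$ is surjective, and varying the primes $v(s)$ gives
infinitely many $h$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Let $h_0:\Omega_K\to G$ be any homomorphism. Call $h$ \emph{admissible} if it
has the same wild ramification as $h_0$ and the same completions at $S$.
Choose a lattice $X_0\subset K[G]$ isomorphic to $\cO_{h_0}$, and let $\cA$ be
its order. By Lemmas \ref{unramified} and \ref{tame}, $\cO_h$ is locally
isomorphic to $X_0$ for every admissible $h$. So $\cO_h\cong cX_0$ for some
$c\in J(K[G])$. Let $U^S$ be the product of the $U_v$ over the finite places
$v\notin S$. We claim that $cX_0\cong\cO_h$ for some admissible $h$ if and only
if
\begin{equation}\label{condition}
 c\in B\,U^S\,\cU(\cA),
\end{equation}
and that there are then infinitely many such $h$ which are surjective.

Choose $\Sigma\supseteq S$ as above, and let
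$\tau^0=(h_{0,v})_{v\in\Sigma}$. Whether $h$ is admissible depends only on
$\tau=(h_v)_{v\in\Sigma}$, so we may speak of admissible families $\tau$. For
such a family, Lemmas \ref{unramified} and \ref{tame} and \eqref{arch} show
that we may take
\begin{equation}\label{compare}
 x(cX_0,\tau)=x(X_0,\tau^0)\,w\,c^{-1},
 \qquad w\in U^S\vartheta(J(Y)),
\end{equation}
with $w$ supported on $\Sigma\setminus S$. Conversely, every $w\in U^S$
supported on $\Sigma\setminus S$ occurs in \eqref{compare} for an admissible
$\tau$: multiply $h_{0,v}$ by the unramified type of $w_v$. The part of $U^S$
supported outside $\Sigma$ lies in $B\,\cU(\cA)$ by
Proposition~\ref{cubefree}. Finally, $x(X_0,\tau^0)\in B\,\cU(\cA)$ by
Theorem~\ref{criterion}. The claim follows on applying that theorem to
$cX_0$.

Let $C_S$ be the group of ideles $c\in J(K[G])$ whose image lies in
$B\,U^S\cU(\OK[G])$. Taking $h_0$ trivial, we find that $R_S$ is the image of
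$C_S$ in $\Cl(\OK[G])$, so it is a subgroup. For general $h_0$, condition
\eqref{condition} says that $c\in C_S\,\cU(\cA)$. Since $\cU(\cA)$ fixes $X_0$
and $cX_0\cong c\OK[G]\otimes_{\OK[G]}X_0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GW}]
By Proposition~\ref{cubefree}, $U_v\subseteq B\,\cU(\OK[G])$ for every finite
$v\in S$. Hence $C_S=C_\emptyset$, and $R_S=R$.

Extend the given family to a family $\tau$ on a set $\Sigma\supseteq S$ as
above, using the trivial homomorphism at the added places. Take $X=\OK[G]$. By
Lemma~\ref{tame}, Proposition~\ref{cubefree} and \eqref{arch}, we may choose
$x_v\in\vartheta(Y(K_v))$ for $v\in S$, and $x_v=1$ otherwise. So
$x(X,\tau)\in B$, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
The map $\Theta:A\to\Z[\Gs]$ is surjective. We saw this above for $C_2$ and
$C_4$. For $C_3$ its image contains $(1,2)$ and $(1,1)$. For $C_2\times C_2$ it
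contains $(1,1,1)$ and the permutations of $(0,1,1)$. In each case the kernel
is generated by the trivial character $\chi_0$. Hence
$J(H)=J(K)\,\vartheta(J(Y))$, with $J(K)$ the group of scalar ideles, and
$\vartheta(J(Y))$ is the kernel of evaluation at $\chi_0$.

Let $\tau$ be the family of completions of $L_0$ on a set $\Sigma\supseteq S$
as above. Condition (c) of Theorem~\ref{criterion} now says that the idele
$(x_v(\chi_0))$ generates a principal ideal. As
$x_v(\chi_0)X_v^G=\cO_v\sum_{s\in G}s$ for all finite $v$, this holds if $X^G$
is free. The converse is clear, since $\OL^G=\OK$.
\end{proof}

\section{Counterexamples for Exponent Divisible by $p^3$}\label{sec:counter}

We first show that Proposition~\ref{cubefree} fails for a cyclic group of order
$p^3$. We then use the reciprocity law to turn this into a global obstruction.

\subsection{The local obstruction}

In this subsection $G=\langle g\rangle$ has order $p^3$, the character $\chi$
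satisfies $\chi(g)=\zeta_{p^3}$, and $v$ lies above $p$. Let $x$ be any unit
resolvend over $K_v$ with $\varphi x=xg$. Let $k^c$ be the residue field of
$\cO^c$. Under the map $\cO^c[G]\to k^c[T]/(T^2)$ with $g\mapsto1+T$, the image
of $x$ is a scalar multiple of $1+aT$ for some $a\in k^c$. The equation
$\varphi x=xg$ gives
\begin{equation}\label{AS}
 a^q=a+1 .
\end{equation}

\begin{lemma}\label{two}
Let $p=2$ and $\alpha=\chi+\chi^{-1}-\chi^3-\chi^{-3}$. Then
$\Theta(\alpha)=0$, but $x(\alpha)\ne1$.
\end{lemma}

\begin{proof}
For any faithful character $\psi$, the function $\Theta(\psi+\psi^{-1})$ is
identically $1$. So $\Theta(\alpha)=0$.

Let $\bar x$ be the image of $x$ under $g\mapsto g^{-1}$, and write
$w=x\bar x=\sum_{j\bmod8}w_jg^j$. Then $w_j=w_{-j}$, and
\[
 x(\alpha)=\chi(w)/\chi^3(w),\qquad
 \chi(w)-\chi^3(w)=2\sqrt2\,(w_1-w_3).
\]
Suppose that $x(\alpha)=1$, so that $w_1=w_3$. Map $\cO^c[G]$ to
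$k^c[T]/(T^3)$ by $g\mapsto1+T$. Both $g+g^{-1}$ and $g^3+g^{-3}$ map to $T^2$,
while $g^2+g^{-2}\mapsto0$ and $g^4\mapsto1$. So the image of $w$ is a scalar.
On the other hand, it is a nonzero scalar multiple of
\[
 (1+aT+bT^2)\bigl(1+a(T+T^2)+bT^2\bigr)=1+(a^2+a)T^2
\]
for some $b\in k^c$. Hence $a\in\F_2$, contradicting \eqref{AS}.
\end{proof}

For odd $p$, let $\sigma$ be the automorphism $\psi\mapsto\psi^{1+p}$ of $\Gh$,
and put
\[
 \beta=\sum_{j=0}^{p-1}\chi^{1+jp^2}-\chi^p,\qquad
 \alpha=(\sigma-1)^2\beta .
\]
Both elements lie in $A$. They are fixed by the absolute Galois group of
$\Q(\zeta_{p^2})$, so $x(\alpha)\in K_v(\zeta_{p^2})$.

\begin{lemma}\label{odd}
Let $p$ be odd. Then $\Theta(\alpha)\in p\,\Z[\Gs]$. If $K_v/\Q_p$ is unramified
of degree divisible by $p$, then $x(\alpha)$ is not a $p$th power in
$K_v(\zeta_{p^2})$.
\end{lemma}

\begin{proof}
By \eqref{distribution}, $\Theta(\beta)$ is constant on the generators of $G$,
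so $\Theta(\alpha)$ vanishes there. On $G^p$ we have
$\Theta(\beta)=p\Theta(\chi)-\Theta(\chi^p)$, and $\sigma$ fixes the
restriction of $\chi^p$ to $G^p$. So
$\Theta(\alpha)=p\,\Theta((\sigma-1)^2\chi)$ on $G^p$. As
$\det((\sigma-1)^2\chi)=\chi^{p^2}$ is trivial on $G^p$, the first assertion
follows.

For the second, write $x=P(g)$ with $P\in W[Z]$. Here $W\supseteq\cO_v$ is the
valuation ring of a finite unramified extension of $\Q_p$, with residue field
$k$, and $P(1)$ is a unit. Define $Q\in W[Z]$ by
\[
 Q(Z^p)=\prod_{j=0}^{p-1}P(\zeta_p^jZ).
\]
Then $Q(Z^p)\equiv P(Z)^p\pmod p$. So, modulo $p$, the coefficients of $Q$ are
the $p$th powers of those of $P$. Put
\[
 u=Q/P\in W[[Z-1]]^\times,\qquad D=Z\frac{d}{dZ},\qquad f=Du/u .
\]
Since $(DP/P)(1)$ reduces to $a$, we have
\begin{equation}\label{fone}
 f(1)=a^p-a\quad\text{in }k .
\end{equation}

Let $\zeta=\zeta_{p^2}$, $\lambda=\zeta-1$ and $\varepsilon=\zeta_p-1$. In
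$W[\zeta]$, the elements $\lambda$, $\varepsilon$ and $p$ have valuations $1$,
$p$ and $p(p-1)$. We have
$x(\sigma^j\beta)=u(\zeta^{(1+p)^j})=u(\zeta\zeta_p^j)$. The power series
\[
 \frac{u\bigl(Z(1+t_1)(1+t_2)\bigr)\,u(Z)}
      {u\bigl(Z(1+t_1)\bigr)\,u\bigl(Z(1+t_2)\bigr)}
 \in W[[Z-1,t_1,t_2]]
\]
equals $1$ when $t_1=0$ or $t_2=0$, and its coefficient of $t_1t_2$ is $Df$.
Setting $Z=\zeta$ and $t_1=t_2=\varepsilon$ gives
\begin{equation}\label{expansion}
 x(\alpha)\equiv1+\varepsilon^2(Df)(\zeta)\pmod{\lambda^{3p}} .
\end{equation}

Suppose that $x(\alpha)=z^p$ with $z\in W[\zeta]$. Then $z\equiv1\pmod\lambda$.
If $z-1$ had valuation $1$, then $z^p-1$ would have valuation $p$, contrary to
\eqref{expansion}. So $z=1+\lambda^2c$ with $c\in W[\zeta]$. Since
$p(p-1)+2\ge3p-1$, it follows that
\[
 z^p\equiv1+\lambda^{2p}c^p\pmod{\lambda^{3p-1}} .
\]
Modulo $\lambda^{p-1}$ we have $\lambda^p/\varepsilon\equiv1$, and $c^p$ is
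congruent to an element of $W$. By \eqref{expansion}, $(Df)(\zeta)$ is
therefore congruent modulo $\lambda^{p-1}$ to an element of $W$.

Now $W[\zeta]/(\lambda^p)=k[Z]/(Z^p-1)$, and $D$ acts on this ring. We have
just shown that the image of $Df$ in it has the form
\[
 c_0+c_1(Z-1)^{p-1}=c_0+c_1\sum_{j=0}^{p-1}Z^j,\qquad c_0,c_1\in k .
\]
As $p\ge3$, this gives $(D^{p-1}f)(1)=c_1\sum_{j=1}^{p-1}j^{p-2}=0$ in $k$.

In characteristic $p$, Jacobson's formula
$(D+f)^p=D^p+f^p+D^{p-1}f$, applied to $1$, gives
$D^pu/u=f^p+D^{p-1}f$. Moreover $D^p=D$. Hence $f(1)=f(1)^p$ in $k$. By
\eqref{fone} this means that $a^p-a\in\F_p$, and so
$a^{p^j}=a+j(a^p-a)$ for all $j$. As $p$ divides $[K_v:\Q_p]$, we get $a^q=a$.
This contradicts \eqref{AS}.
\end{proof}

\subsection{The global obstruction}

\begin{proof}[Proof of Theorem \ref{failure}]
Choose a cyclic quotient of $G$ of order $p^3$, and an element $g\in G$ of
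$p$-power order which maps to a generator. We regard the element $\alpha$ of
Lemma~\ref{two} or Lemma~\ref{odd} as an element of $A\subset\Z[\Gh]$, by
inflation. It remains true that $\Theta(\alpha)=0$ if $p=2$, and that
$\Theta(\alpha)\in p\Z[\Gs]$ if $p$ is odd. The other assertions of the two
lemmas also carry over, since unit resolvends map to unit resolvends for the
quotient.

If $p=2$, let $K_0=E_0=\Q(\zeta_8)$. If $p$ is odd, let $K_0$ be a number field
of degree $p$ in which $p$ is inert, and let $E_0=K_0(\zeta_{p^2})$. In either
case $K_0$ and $E_0$ have unique places $v_0$ and $w_0$ above $p$. Let
$V\subset E_{0,w_0}^\times$ be the group of values $t(\alpha)$ with
$t\in\cO_{v_0}[G]^\times$, multiplied by the group of all $p$th powers if $p$
is odd. It is compact if $p=2$, and open if $p$ is odd.

Let $x$ be a unit resolvend at $v_0$ with $\varphi x=xg$. Applying the lemmas
to each $xt^{-1}$ shows that $x(\alpha)\notin V$. So some character of
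$E_{0,w_0}^\times$ of finite order is trivial on $V$ but not on $x(\alpha)$.
Its order is $p$ if $p$ is odd. By the Grunwald--Wang theorem
\cite[Chapter X]{AT}, it is the local component of an idele class character
$\psi_0$ of $E_0$ of the same order. (The special case of that theorem does not
arise for characters of odd order, or over a field containing $\sqrt{-1}$.)

We remove the ramification of $\psi_0$ away from $p$ by a base change. Let
$M/K_0$ be a finite Galois extension containing the class field of $\psi_0$.
By weak approximation, choose a monic polynomial over $K_0$ of degree $[M:K_0]$
which is close to a product of distinct linear factors at $v_0$, and close to
a defining polynomial of $M$ at every other prime that ramifies in $M$. Let
$K$ be generated over $K_0$ by one of its roots, and put $E=KE_0$. By Krasner's
lemma, $v_0$ splits completely in $K$, and the completions of $K$ above the
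other ramified primes are completions of $M$. Hence
$\psi=\psi_0\circ N_{E/E_0}$ is unramified at all finite places not above $p$.
For each place $v\mid p$ of $K$ there is a unique place $w\mid v$ of $E$, and
the triple $(K_v,E_w,\psi_w)$ is a copy of
$(K_{0,v_0},E_{0,w_0},\psi_{0,w_0})$. All archimedean places of $E$ are
complex.

Since $\alpha$ is fixed by $\Omega_E$, evaluation at $\alpha$ maps $H(K)$ to
$E^\times$, and $J(H)$ to the idele group of $E$. Define a character of $J(H)$
by
\[
 \Psi(z)=\psi(z(\alpha)).
\]
It is trivial on $H(K)$, because $\psi$ is trivial on $E^\times$. It is trivial
on $\vartheta(J(Y))$ as well. For $p=2$ this holds because $\Theta(\alpha)=0$.
For odd $p$, the element $\Theta(\alpha)/p\in\Z[\Gs]$ is fixed by $\Omega_E$,
so $\vartheta(y)(\alpha)=y(\Theta(\alpha)/p)^p$ is the $p$th power of an idele
of $E$. Finally, $\Psi$ is trivial on $\cU(\OK[G])$, since $\psi$ is unramified
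away from $p$ and is trivial on the copies of $V$ above $p$. Thus
\begin{equation}\label{kill}
 \Psi\bigl(B\,\cU(\OK[G])\bigr)=1 .
\end{equation}

Let $S=\Sigma$ consist of the archimedean places of $K$ and those dividing
$|G|$. Fix one place $v_1\mid p$. Let $\tau_{v_1}$ be unramified with
$\tau_{v_1}(\varphi)=g$, and let $\tau_v$ be trivial for all other $v\in S$.
The Grunwald--Wang theorem for the cyclic $p$-group $\langle g\rangle$ shows
that $\tau$ has a solution; again the special case does not arise. By
Theorem~\ref{criterion}, $\tau$ has infinitely many surjective solutions. They
are tame, being unramified at the primes dividing $|G|$.

For $X=\OK[G]$, the idele $x(X,\tau)$ may be taken to be a copy of $x$ at $v_1$
and $1$ elsewhere. Then $\Psi(x(X,\tau))\ne1$. By \eqref{kill} and
Theorem~\ref{criterion}, no solution $h$ of $\tau$ has $\cO_h\cong\OK[G]$.
\end{proof}

\end{document}
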